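# Darboux Transformations and Determinantal Hierarchies of Rational Solutions for the Discrete Fourth Painlevé Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed formula for every member of the three hierarchies of rational solutions of the discrete fourth Painlevé equation (d-PIV)

$$[x(z+1)+x(z)]\,[x(z)+x(z-1)]=\frac{[x^2-(a+b)^2]\,[x^2-(a-b)^2]}{(x+z)^2-\gamma^2}.\tag{1}$$

Each solution is built from two of the polynomials

$$P_\lambda(z,\nu)=\det\big(h_{\lambda_i-i+j}-h_{\lambda_i-i-j}\big),\qquad \sum_{m\ge0}h_m(z,\nu)\,t^m=(1-t)^{-\nu-z}(1+t)^{-\nu+z},\tag{2}$$

which interpolate characters of the orthogonal group. The 3-core partitions $\lambda$ define discrete Okamoto polynomials and give the $-\frac23z$ hierarchy, whose determinantal form was left open by Hietarinta and Kajiwara. Rectangular partitions give the $1/z$ and $-2z$ hierarchies. The proof realises (1) as a chain of three Darboux transformations. A chain of four gives determinantal rational solutions, with two free parameters, of the additive discrete fifth Painlevé equation.

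## 1. Introduction

Although their general solutions are transcendental, the second to sixth Painlevé equations have rational solutions at special parameter values. Those of the fourth equation (PIV)

$$ww''=\tfrac12(w')^2+\tfrac32w^4+4zw^3+2(z^2-\alpha)w^2+\beta\tag{1.1}$$

form three hierarchies, generated by $\pm1/z$, $-2z$ and $-\frac23z$ [14]. The first two are governed by determinants of Hermite polynomials. The third is governed by the Okamoto polynomials [17], which Kajiwara & Ohta [11] and Noumi & Yamada [16] identified with Schur functions of 3-core partitions.

Comparable formulae are known for several discrete equations, among them d-PII [12], a $q$-difference PIV [10] and the $q$-Painlevé equation of type $E_6^{(1)}$ [21]. For the additive equations of types $E_6^{(1)}$ and $E_7^{(1)}$, which contain those studied here, Nagao [15] expressed solutions of Riccati type as determinants of terminating hypergeometric series.

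Equation (1) is due to Ramani *et al.* [18]; we have scaled its step $\delta$ to 1. Clarkson & Bassom [3,4] split it into two Riccati equations and obtained one-index sequences in the $1/z$ and $-2z$ hierarchies. The $-\frac23z$ hierarchy admits no such splitting. Five of its members are listed in [4], found one at a time from the Bäcklund transformation of [20]. Hietarinta & Kajiwara [9] inferred determinants for the first two hierarchies from computer algebra and left the proof open. For the third they found no determinantal expression, and we know of none in later work.

In §2 we derive d-PIV and d-PV from a closure condition on Darboux transformations. In §3 we obtain the main result, formula (3.8), which gives the whole $-\frac23z$ hierarchy for every $\gamma$. We also treat the other two hierarchies and the continuous limit. In §4 we apply the method to d-PV.

Several ideas are borrowed. The relation between Darboux chains and PIV is due to Veselov & Shabat [22] and Adler [1], and its formulation through cyclic Maya diagrams to Gómez-Ullate *et al.* [6]. A third-order intertwiner was split into factors of orders one and two in [2]. Discrete chains and their connection with discrete Painlevé equations appear in [8,19], and Casoratians of Meixner polynomials in [5]. The feature needed here is that the chain starts from an operator with zero diagonal and ends at one with constant diagonal.

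## 2. Darboux transformations for the discrete Painlevé equations

Write $T$ for the shift $z\mapsto z+1$, and put $\bar F=F(z+1)$, $\underline F=F(z-1)$. We let $z$ run over a lattice $z_0+\mathbb Z$, with $z_0$ and the continuous parameters algebraically independent over $\mathbb Q$. Rational functions of $z$ and these parameters have coefficients in $\mathbb Q$. Thus a nonzero one has no zero or pole on the lattice, and an identity between them that holds on the lattice holds identically.

A sequence $\psi$ is *admissible* if it vanishes nowhere and its *ratio* $\bar\psi/\psi$ is rational. A difference operator with rational coefficients sends an admissible sequence to zero or to an admissible sequence. We put $\psi^*=(-1)^{z-z_0}\psi$.

### 2.1. Operators with Zero Diagonal

Let $L=T+uT^{-1}$ with $u\neq0$ rational. Suppose $L\phi=2\ell\phi$, where $\phi$ is admissible with ratio $f$, and set $g=2\ell-f$. Then $L\phi^*=-2\ell\phi^*$, and multiplying out gives

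$$u=\underline f\,g,\qquad VL=(T+\underline g\,f\,T^{-1})\,V,\qquad V=T-f\underline f\,T^{-1}.\tag{2.1}$$

The operator $V$ annihilates $\phi$ and $\phi^*$.

Now let $\phi_\ell$ be admissible eigenfunctions with eigenvalues $2\ell$, for $\ell$ in a set $\Omega$ of *levels* such that the numbers $\pm\ell$ are all distinct. Let $\Lambda\subset\Omega$ have $n$ elements. Applying (2.1) $n$ times gives

$$K_\Lambda L=L_\Lambda K_\Lambda,\qquad L_\Lambda=T+u_\Lambda T^{-1},\qquad K_\Lambda=T^n+\kappa_1T^{n-2}+\dots+\kappa_nT^{-n},\quad\kappa_n\ne0.$$

The kernel of $K_\Lambda$ is spanned by the $2n$ independent sequences $\phi_\ell,\phi_\ell^*$ with $\ell\in\Lambda$. Hence $K_\Lambda$ is injective on every other eigenspace of $L$, so each successive step is possible. The kernel also determines $K_\Lambda$, and Cramer's rule gives, for $\ell\notin\Lambda$,

$$K_\Lambda\phi_\ell=\pm\frac{C_{\Lambda\cup\ell}(z)}{C_\Lambda(z-1)},\qquad C_\Lambda(z)=\det\big(\phi_{\ell_i}(z+2j-n-1)\big)_{i,j=1}^n,\tag{2.2}$$

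where $\ell_i$ runs over $\Lambda$. By induction no $C_\Lambda$ vanishes. Define

$$f_{\Lambda,\ell}=\frac{C_{\Lambda\cup\ell}(z+1)\,C_\Lambda(z-1)}{C_{\Lambda\cup\ell}(z)\,C_\Lambda(z)}\quad(\ell\notin\Lambda),\qquad f_{\Lambda,\ell}=2\ell-f_{\Lambda\setminus\ell,\ell}\quad(\ell\in\Lambda).\tag{2.3}$$

In both cases $f_{\Lambda,\ell}$ is the ratio of an admissible eigenfunction $\psi_\ell=K_\Lambda\chi$ of $L_\Lambda$, where $L\chi=2\ell\chi$. For $\ell\notin\Lambda$ take $\chi=\phi_\ell$. For $\ell\in\Lambda$ take $\chi$ independent of $\phi_\ell$, and let $\chi',\phi'$ be the images of $\chi,\phi_\ell$ under $K_{\Lambda\setminus\ell}$. The last step (2.1) then gives

$$\psi_\ell=2\ell\Delta/\underline{\phi'},\qquad \Delta=\chi'\underline{\phi'}-\phi'\underline{\chi'},\qquad\bar\Delta=u_{\Lambda\setminus\ell}\,\Delta .$$

So $\psi_\ell$ has ratio $u_{\Lambda\setminus\ell}/\underline f_{\Lambda\setminus\ell,\ell}=2\ell-f_{\Lambda\setminus\ell,\ell}$, as required.

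### 2.2. The Closure Condition

Fix an integer $k\geq1$. Suppose that $\Omega+k\subset\Omega$ and that $\Omega_k=\Omega\setminus(\Omega+k)$ has $q$ elements. Suppose also that there are

- a second operator $\tilde L$ as in §2.1, with admissible eigenfunctions $\tilde\phi_\ell$ of eigenvalue $2\ell+k$ for $\ell\in\Omega$, and
- an operator $B=T^q-\sigma_0T^{q-1}+\cdots$, polynomial in $T$,

such that

$$B\phi_\ell=0\ \ (\ell\in\Omega_k),\qquad B\phi_{\ell+k}\in\mathbb C\tilde\phi_\ell,\qquad B\phi^*_\ell\in\mathbb C\tilde\phi^*_\ell\ \ (\ell\in\Omega),\tag{2.4a}$$

$$\sigma_0=\sum_{\ell\in\Omega_k}\ell+k\big(z+\tfrac12(q-1)\big).\tag{2.4b}$$

We verify these hypotheses in §§3 and 4.

Put $\Lambda'=\Omega_k\cup(\Lambda+k)$ and $R=\Lambda\setminus\Lambda'$. We call the elements $\ell_1,\dots,\ell_p$ of the symmetric difference of $\Lambda$ and $\Lambda'$ the *flips* of $\Lambda$. Then

$$p=q+2|R|,\qquad\sum_i\ell_i=\sum_{\Omega_k}\ell+kn+2\sum_R\ell.\tag{2.5}$$

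Let $\tilde K_\Lambda$ be formed from the $\tilde\phi_\ell$, $\ell\in\Lambda$, and consider

$$\mathcal N=T^{|R|}\,\tilde K_\Lambda\,B\prod_{\ell\in R}(L-2\ell).$$

This operator contains the powers $T^{-n},\dots,T^{n+p}$. By (2.4a) it annihilates $\phi_\ell$ for $\ell\in\Lambda'$ and $\phi^*_\ell$ for $\ell\in\Lambda$. It also annihilates the whole eigenspace of $L$ at each level in $R$. In particular it vanishes on $\ker K_\Lambda$.

Divide $\mathcal N$ on the right by $K_\Lambda$. The remainder involves only $T^{-n},\dots,T^{n-1}$, and elements of $\ker K_\Lambda$ take arbitrary values at $2n$ consecutive points. So the remainder is zero, and

$$\mathcal N=DK_\Lambda,\qquad D=T^p-\sigma T^{p-1}+\cdots,\qquad D\psi_{\ell_i}=0\quad(i=1,\dots,p).$$

Neither $K_\Lambda$ nor $\tilde K_\Lambda$ has a term in $T^{n-1}$. Therefore $\sigma=\sigma_0(z+n+|R|)+2\sum_R\ell$, which by (2.4b) and (2.5) equals $\sum_i\ell_i+k(z+\frac12(p-1))$.

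For §§2.3–2.5 we multiply all sequences by $k^{-z}$ and write $L$ for the rescaled $L_\Lambda$. It has eigenfunctions $\psi_i$ with eigenvalues $2c_i$ and ratios $f_i$, where

$$c_i=\ell_i/k,\qquad f_i=f_{\Lambda,\ell_i}/k.$$

The closure condition reads

$$\big(T^p-\sigma T^{p-1}+\cdots\big)\psi_i=0,\qquad\sigma=c_1+\dots+c_p+z+\tfrac12(p-1).\tag{2.6}$$

### 2.3. Second-Order Transformations

Let $J=T+d+vT^{-1}$. Suppose that $E=T^2-sT+r$ annihilates two nowhere vanishing eigenfunctions of $J$, with distinct eigenvalues $c_+\pm c_-$. Put

$$X=c_+-d-\underline s,\qquad\rho=\bar v-r.$$

Eliminating $\phi(z+2)$ shows that these eigenfunctions satisfy

$$(\omega+\bar X)\,\bar\phi=\rho\,\phi,\qquad\omega=\pm c_-.\tag{2.7}$$

Since $c_-\ne0$, $\rho$ vanishes nowhere. Set $\theta=v/\underline\rho$ and substitute (2.7) into the eigenvalue equation. The quadratic

$$(\omega+\bar X)\big[(1-\theta)\omega+c_+-d-\theta X\big]-\rho$$

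then vanishes at $\omega=\pm c_-$, so it equals $(1-\theta)(\omega^2-c_-^2)$. Its linear coefficient and its value at $\omega=-\bar X$ give

$$\theta(\bar X+X)=\bar X+c_+-d,\qquad(1-\theta)(\bar X+X)=X-c_++d,\qquad\rho=-(1-\theta)(\bar X^2-c_-^2).\tag{2.8}$$

Thus $v=-\theta(1-\underline\theta)(X^2-c_-^2)$. In particular, if $d=\bar X-X+1$, then

$$v\,(\bar X+X)(X+\underline X)=-\big[X^2-(c_+-1)^2\big]\big[X^2-c_-^2\big].\tag{2.9}$$

### 2.4. Three Flips

Let $p=3$, and write $\gamma=c_3$, $f_3=\gamma+x+z$ and $g_3=\gamma-x-z$. Then $L-2\gamma=(1-g_3T^{-1})(T-f_3)$. Reversing the factors shows that $(T-f_3)L=J(T-f_3)$, with

$$d=\bar x-x+1,\qquad v=\gamma^2-(x+z)^2.$$

The operator in (2.6) annihilates $\psi_3$, so it has the form $E(T-f_3)$, where

$$s=\sigma-f_3(z+2)=c_1+c_2-1-x(z+2).$$

Moreover $E$ annihilates $(T-f_3)\psi_1$ and $(T-f_3)\psi_2$, which are nowhere vanishing eigenfunctions of $J$. Hence §2.3 applies with $c_\pm=c_1\pm c_2$, and it gives $X=x$. Equation (2.9) is then (1) with its denominator cleared. We have proved the following.

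**(I)** *If $\Lambda$ has exactly three flips, taken in any order, then $x=f_3-c_3-z$ satisfies* (1) *with $a=c_1-\frac12$, $b=c_2-\frac12$ and $\gamma=c_3$.*

### 2.5. Four Flips

Let $E_0=T^2-s_0T+r_0$ annihilate $\psi_1$ and $\psi_2$. It is a product of two first-order Darboux transformations, so $E_0L=JE_0$ for some $J=T+d+vT^{-1}$. Comparing coefficients gives $d=\bar s_0-s_0$ and $v=u\,r_0/\underline r_0$.

Apply §2.3 to $L$ and $E_0$, and put $y=s_0-c_1-c_2=-\bar X$. Then (2.7) yields

$$y=(c_1-c_2)\,\frac{f_1+f_2}{f_1-f_2}.\tag{2.10}$$

Since $r_0=\rho(\bar\theta-1)$, we have $v=-\theta(1-\bar\theta)[y^2-(c_1-c_2)^2]$. By (2.8),

$$d=\bar y-y,\qquad v\,(\bar y+y)(y+\underline y)=-\big[y^2-(c_1+c_2)^2\big]\big[y^2-(c_1-c_2)^2\big].\tag{2.11}$$

Now let $p=4$. The operator in (2.6) factors as $EE_0$, with $s=c_3+c_4+z+\frac32-y(z+2)$, and $E$ annihilates $E_0\psi_3$ and $E_0\psi_4$. Applying §2.3 to $J$ and $E$, with $c_\pm=c_3\pm c_4$, gives $X=y-z-\frac12$. So (2.9) holds, and we may eliminate $v$ between (2.9) and (2.11).

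**(II)** *If $\Lambda$ has exactly four flips, taken in any order, then $y$ in* (2.10) *and $x=y-z-\frac12$ satisfy*

$$(\bar y+y)(y+\underline y)(x^2-A_3^2)(x^2-A_4^2)=(\bar x+x)(x+\underline x)(y^2-A_1^2)(y^2-A_2^2),\tag{2.12}$$

*with $(A_1,A_2,A_3,A_4)=(c_1+c_2,\ c_1-c_2,\ c_3+c_4-1,\ c_3-c_4)$.*

This is the additive equation d-PV (cf. [7]), with its denominators cleared.

## 3. Solution hierarchies for the discrete fourth Painlevé equation

### 3.1. Introduction

In (2) we set $h_m=0$ for $m<0$. The determinant may have any size not less than the number of parts of $\lambda$, since a zero part adds a row $(0,\dots,0,1)$. The polynomial $h_m$ has the parity of $m$ in $z$ and leading term $(2z)^m/m!$. Hence $P_\lambda$ has the parity of $|\lambda|$ and leading term $(2z)^{|\lambda|}$ divided by the product of the hook lengths of $\lambda$. For example,

$$P_{(1)}=2z,\qquad P_{(2)}=2z^2+\nu-1,\qquad P_{(1,1)}=2z^2-\nu.$$

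If $\nu\pm z$ are non-negative integers, (2) is Weyl's determinant [23] for a character of $O(2\nu)$, evaluated at an involution of trace $2z$. (This requires the first two columns of $\lambda$ to have total length at most $2\nu$. We do not use this interpretation.)

Let $G(z,\nu)$ be the generating function in (2). From $G(z+1,\nu)=\frac{1+t}{1-t}G(z,\nu)$ we obtain

$$(\nu+z)G(z+1,\nu)+(\nu-z)G(z-1,\nu)=2(\nu+t\partial_t)G(z,\nu),\tag{3.1a}$$

$$G(z+1,\nu)-G(z,\nu)=2t\,G(z+\tfrac12,\nu+\tfrac12),\qquad G(z+1,\nu)+G(z,\nu)=2\,G(z+\tfrac12,\nu+\tfrac12).\tag{3.1b}$$

By (3.1a), §2.1 applies with

$$u=(\nu-z)(\nu+z-1),\qquad\Omega=\{\nu,\nu+1,\dots\},\qquad\phi_{\nu+m}=\Gamma(\nu+z)\,h_m(z,\nu).$$

Take

$$B=(T-\nu-z-k+1)\cdots(T-\nu-z-1)(T-\nu-z),$$

and let the tilde denote the substitution $(z,\nu)\to(z+\frac k2,\nu+\frac k2)$. Then $k$ applications of (3.1b) give (2.4a). Also $q=k$ and $\sigma_0=k(\nu+z+k-1)$, which is (2.4b).

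### 3.2. The Determinant Formula

A *Maya diagram* is a set $S=\{e+\lambda_i-i:i\ge1\}\subset\mathbb Z$, where $\lambda$ is a partition and the integer $e$ is its *charge*. Define

$$\tau_S(z)=P_\lambda(z,\nu+e).$$

Translating $S$, and translating $\nu$ by the opposite amount, leaves $\tau_S$ unchanged. We may therefore assume that $S$ contains all negative integers. It then has $n=e$ non-negative elements $\lambda_i+n-i$. Let $\Lambda$ be the corresponding set of levels. Its flips are the $\nu+m$ with $m$ in the symmetric difference of $S$ and $S+k$.

To evaluate $C_\Lambda$, observe that

$$G(z+2j-n-1,\nu)=\pi_j(t)\,G(z,\nu+n),\qquad\pi_j=(1+t)^{2j-1}(1-t)^{2n+1-2j}.$$

The polynomials $\pi_1,\dots,\pi_n$ are independent and satisfy $t^{2n}\pi(1/t)=-\pi(t)$. They therefore span the same space as $t^{n-j}-t^{n+j}$, $j=1,\dots,n$. Changing basis and extracting the coefficient of $t^{\lambda_i+n-i}$ gives

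$$C_\Lambda(z)=\text{const}\cdot\tau_S(z)\prod_{j=1}^n\Gamma(\nu+z+2j-n-1).$$

Thus (2.3) becomes

$$f_{S,m}=(z+\nu+e)\,\frac{\tau_{S\cup m}(z+1)\,\tau_S(z-1)}{\tau_{S\cup m}(z)\,\tau_S(z)}\quad(m\notin S),\qquad f_{S,m}=2(\nu+m)-f_{S\setminus m,m}\quad(m\in S).\tag{3.2}$$

Statement (I) now gives the general formula.

**(III)** *Suppose that $S$ and $S+k$ differ at exactly three sites $m_1,m_2,m_3$, taken in any order. Then for every $\nu\in\mathbb C$,*

$$x=\frac{f_{S,m_3}}k-\gamma-z,\qquad a=\frac{\nu+m_1}k-\frac12,\qquad b=\frac{\nu+m_2}k-\frac12,\qquad\gamma=\frac{\nu+m_3}k\tag{3.3}$$

*is a rational solution of* (1).

The passage from generic to arbitrary $\nu$ is valid because each $\tau_S$ is a polynomial in $z$ and $\nu$ whose leading coefficient in $z$ is a nonzero constant. Also $x+z\sim\pm z/k$, so the denominator in (1) never vanishes identically.

We record two further identities:

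$$u_\Lambda=(\nu+e-z)(\nu+e+z-1)\,\frac{\tau_S(z+1)\,\tau_S(z-2)}{\tau_S(z)\,\tau_S(z-1)},\tag{3.4}$$

and, for $m\notin S$,

$$(\nu+e+z)\,\bar\tau_{S\cup m}\,\underline\tau_S+(\nu+e-z)\,\underline\tau_{S\cup m}\,\bar\tau_S=2(\nu+m)\,\tau_{S\cup m}\,\tau_S.\tag{3.5}$$

Indeed, (3.4) holds for $n=0$. If it holds for $S$, then $g=u_\Lambda/\underline f$ turns $f+g=2(\nu+m)$ into (3.5), and the new coefficient $\underline g\,f$ in (2.1) is (3.4) for $S\cup m$. By (3.5) and parity, every solution (3.3) is odd in $z$.

Finally, a rational solution of (1) with leading term $-\frac23z$, $-2z$ or $\kappa/z$ ($\kappa\ne0$) is determined by that term and the parameters. Suppose two such solutions differ by $\varepsilon(z)$. Clear the denominator in (1) and subtract. For $x\sim cz$ this gives

$$\varepsilon z^3\,[\Phi'(c)+o(1)]=0,\qquad\Phi(c)=c^2(c+2)(3c+2),$$

and for $x\sim\kappa/z$ it gives $\varepsilon z\,[8\kappa+o(1)]=0$. In each case $\varepsilon=0$.

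### 3.3. The $-\frac23z$ Hierarchy

For arbitrary integers $M,N$, let $\lambda(M,N)$ be the partition of the diagram

$$S_{M,N}=\{3l:l<0\}\cup\{3l+1:l<M\}\cup\{3l+2:l<N\},\tag{3.6}$$

which has charge $M+N$. These partitions are precisely the 3-cores. We define the *discrete Okamoto polynomials* by

$$Q_{M,N}(z,\gamma)=P_{\lambda(M,N)}(z,\,3\gamma+M+N).\tag{3.7}$$

Adding a site $m$ to a diagram of charge $e$ increases $|\lambda|$ by $m-e$. It follows by induction that $Q_{M,N}$ has degree $M^2-MN+N^2+N$ in $z$.

The diagrams $S_{M,N}$ and $S_{M,N}+3$ differ at $3M+1$, $3N+2$ and $0$. Furthermore $S_{M,N}\cup\{0\}=S_{M-1,N-1}+3$. Taking $k=3$, $m_3=0$ and $\nu=3\gamma$ in (III), we obtain our main result.

**(IV)** *For all $M,N\in\mathbb Z$ and $\gamma\in\mathbb C$, equation* (1) *with $a=\gamma+M-\frac16$ and $b=\gamma+N+\frac16$ has the solution*

$$x_{M,N}=-z-\gamma+\frac{z+3\gamma+M+N}{3}\;\frac{Q_{M-1,N-1}(z+1,\gamma+1)\;Q_{M,N}(z-1,\gamma)}{Q_{M-1,N-1}(z,\gamma+1)\;Q_{M,N}(z,\gamma)}.\tag{3.8}$$

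*It is the only rational solution with these parameters and leading term $-\frac23z$.*

On linearly growing solutions the Bäcklund transformation of [20] has the form $-z-x\bar x/(x+\bar x)+O(1)$, so it preserves this leading term. Hence (3.8) gives every member of the hierarchy generated in [4], up to the symmetries of (1) that exchange $a$ and $b$ or change the signs of $a,b,\gamma$.

The first few polynomials are

$$Q_{0,0}=Q_{0,-1}=Q_{-1,-1}=1,\qquad Q_{-1,-2}=2z,$$

$$Q_{1,-1}=2z^2+3\gamma-1,\qquad Q_{0,-2}=2z^2-3\gamma+2,\qquad Q_{-2,-2}=2z^2+3\gamma-5.$$

They give

$$x_{0,0}=-\tfrac23z,\qquad x_{0,-1}=-\tfrac23z+\frac{3\gamma-1}{3z},\qquad x_{-1,-1}=-\frac{2z(2z^2-3\gamma+1)}{3(2z^2+3\gamma-2)},$$

$$x_{1,-1}=-\frac{2z(4z^4-45\gamma^2+1)}{3(2z^2-3\gamma-1)(2z^2+3\gamma-1)}.$$

These are the first four examples in [4]. The fifth is $x_{-1,-2}$, whose denominator contains

$$2P_{(3,1)}(z,3\gamma-2)=4z^4+4(3\gamma-4)z^2+9\gamma(1-\gamma).$$

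### 3.4. The $1/z$ and $-2z$ Hierarchies

Here $k=1$, $m_3=0$ and $\nu=\gamma$. Write $H_{i,j}=P_\lambda$ for the rectangle with $i$ rows of length $j$.

For $M>N\ge0$, let $S$ consist of the negative integers and $N+1,\dots,M$. The three sites are $M+1$, $N+1$ and $0$. With $m=M-N$, statement (III) shows that

$$x=-z-\gamma+(z+\gamma+m)\,\frac{H_{m,N}(z+1,\gamma+m+1)\,H_{m,N+1}(z-1,\gamma+m)}{H_{m,N}(z,\gamma+m+1)\,H_{m,N+1}(z,\gamma+m)}\tag{3.9}$$

solves (1) for $a=\gamma+M+\frac12$, $b=\gamma+N+\frac12$. Expanding $u_\Lambda=\underline f\,g$ by means of (3.4) gives $x=(b^2-a^2)/(2z)+O(z^{-3})$.

For $M\ge0$ and $N\ge1$, let $S$ consist of the integers less than $-N$ together with $0,\dots,M$. The three sites are $M+1$, $-N$ and $0$, and now $0\in S$. Again with $m=M-N$,

$$x=-z+\gamma-(z+\gamma+m)\,\frac{H_{M+1,N}(z+1,\gamma+m+1)\,H_{M,N+1}(z-1,\gamma+m)}{H_{M+1,N}(z,\gamma+m+1)\,H_{M,N+1}(z,\gamma+m)}\tag{3.10}$$

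solves (1) for $a=\gamma+M+\frac12$, $b=\gamma-N-\frac12$, and $x\sim-2z$.

Formula (3.10) also holds for $N=0$. In that case $\lambda$ is empty, $f_1=c_1+z$ and $c_2=c_3\ne c_1$. The operator $T(T-f_1)(L-2c_3)$ has the form required by (2.6). It annihilates $\psi_1$ and the whole eigenspace at $2c_3$. Choose $\psi_2$ in that eigenspace independent of $\psi_3$. Then $(T-f_3)\psi_2$ vanishes nowhere, so §2.4 applies unchanged.

The simplest cases of (3.9) and (3.10) are

$$-\frac{\gamma+1}{z},\qquad-\frac{2(2\gamma+3)z}{2z^2-\gamma-2},\qquad-2z,\qquad-2z+\frac{\gamma+1}{z},$$

in agreement with [4]. The two factors of each denominator have the degrees observed in [9], although our determinants have a different form from those proposed there.

### 3.5. The Continuous Limit

Replace $z$ by $z/\delta$, put $\gamma=\delta^{-2}$, and let $w=\lim_{\delta\to0}\delta x$. This is the limit taking (1) to (1.1) [4]. In (3.8) we have $\nu+e=3\delta^{-2}+O(1)$. Replacing $t$ by $\delta t$ in (2) then shows that

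$$\delta^{|\lambda|}P_\lambda\to W_\lambda=\det(p_{\lambda_i-i+j}),\qquad\sum_m p_mt^m=\exp(2zt+3t^2),$$

since the subtracted entries in (2) are smaller by a factor $\delta^2$. By (3.5) we may write $x=\frac16(f-g)-z$, where $f=f_{S,0}$ and $g=6\gamma-f$. Expanding the shifts to first order yields

$$w=-\tfrac23z+\frac{d}{dz}\ln\frac{W_{\lambda(M-1,N-1)}}{W_{\lambda(M,N)}},\qquad\alpha=-(M+N),\qquad\beta=-2\big(M-N-\tfrac13\big)^2.$$

This is the Schur function formula of [11,16].

## 4. Rational solutions of the discrete fifth Painlevé equation

The continuous dual Hahn polynomials with third parameter $\frac12$,

$$Y_m(z)={}_3F_2\big(-m,\,\xi+z,\,\xi-z;\ \xi+\eta,\,\xi+\tfrac12;\ 1\big),$$

satisfy [13, §9.3]

$$(z+\xi)(z+\eta)\,\bar Y_m-(z-\xi)(z-\eta)\,\underline Y_m=2z(\xi+\eta+2m)\,Y_m.$$

Hence §2.1 applies with

$$u=-\frac{(z+\xi-1)(z-\xi)(z+\eta-1)(z-\eta)}{4z(z-1)},\qquad\phi_\ell=\frac{\Gamma(z+\xi)\Gamma(z+\eta)}{2^z\,\Gamma(z)}\,Y_m(z),\qquad\ell=\tfrac12(\xi+\eta)+m.\tag{4.1}$$

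As $u$ is invariant under $\eta\to1-\eta$, this substitution gives a second sequence of eigenfunctions. Let $\Omega$ consist of both sequences of levels.

To verify (2.4), let $E_0$ annihilate the lowest eigenfunction of each sequence. Equation (2.10) gives $y=z+\frac12$, so $s_0=z+\xi+1$. By (2.11), $E_0L=(\tilde L+1)E_0$, where the tilde denotes $(z,\xi)\to(z+1,\xi+1)$.

An admissible eigenfunction of $\tilde L$ whose ratio is asymptotic to $\pm\frac12z$ is determined, up to a constant, by its eigenvalue and this sign. For if two such ratios differ by $\varepsilon$, subtracting the equations $\underline f\,g=\tilde u$ gives $z\varepsilon\,[1+o(1)]=0$. Now $E_0$ multiplies $\phi_\ell$ and $\phi_\ell^*$ by rational functions, so it either annihilates them or preserves the leading terms of their ratios. This proves (2.4a) for $k=1$.

For general $k$, let $B$ be the product of $k$ successive operators of this kind. Then $q=2k$ and $\sigma_0=k(z+\xi+2k-1)$, which is (2.4b).

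A set $\Lambda$ is specified by two finite sets of degrees $m$, one for each sequence. By (2.5), it has four flips in the following two cases.

- For $k=2$, each set has the form $\{0,2,\dots,2i-2\}\cup\{1,3,\dots,2j-1\}$, with $i,j\ge0$ chosen independently for the two sets. Its flips have degrees $2i$ and $2j+1$.
- For $k=1$, one set is $\{0,\dots,i-1\}\cup\{j,\dots,l-1\}$ with $0\le i<j<l$, and the other is $\{0,\dots,i'-1\}$. The flips have degrees $i,j,l$ and $i'$ respectively.

Statement (II) therefore gives the following.

**(V)** *In both cases, formulae* (2.2), (2.3), (2.10) *and* (4.1) *give rational solutions of d-PV* (2.12)*. They are valid for generic $\xi,\eta$, and hence for all values at which $y$ remains defined.*

For example, take $k=2$ and $\Lambda=\emptyset$, and put $\zeta=z+\frac12$. Two orderings of the flips give

$$x=-\tfrac12\zeta,\qquad A_1=A_3=\tfrac14(2\xi+1),\qquad A_2=A_4=\tfrac14(2\eta-1),$$

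$$x=-\tfrac12\zeta+\frac{(2\xi+1)(2\eta+1)}{8\zeta},\qquad A_1=\tfrac12(\xi+\eta+1),\qquad A_3=\tfrac12(\xi-\eta),\qquad A_2=A_4=-\tfrac12.$$

We remark that the families with $k=1$, here and in §3.4, start from Riccati solutions, as do the determinants of [15]. The $-\frac23z$ hierarchy needs $k=3$: all three flips then enter (2.6), and no Riccati splitting is required. We have not considered whether (1) or (2.12) has rational solutions at other parameter values.
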